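\documentclass[oneside,english]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Optimal rates of propagation of chaos]{Optimal rates of propagation of chaos for $\lambda$-convex interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman and \"Onnheim proved that the stochastic gradient flow of a Lipschitz, $\lambda$-convex $N$-particle energy in $\R^n$ converges, as $N\to\infty$, to a Wasserstein gradient flow. We make this convergence pathwise and quantitative, and allow forces of linear growth. The drift may be discontinuous in both the position and the measure. Nevertheless the mean square error obeys the same bound as for independent sampling: $N^{-1/2}$ for $n\le3$, $N^{-1/2}\log N$ for $n=4$ and $N^{-2/n}$ for $n\ge5$. This is optimal, up to the logarithm when $n=4$. For periodic energies at positive temperature, with an initial density bounded above and below, a new rate appears when $n\le3$: the optimal rate is $N^{-4/(n+4)}$, up to a logarithm. As an application we obtain a rate for the permanental dynamics attached to toric K\"ahler--Einstein metrics.
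\end{abstract}

\maketitle

\section{Introduction}

Motivated by the construction of toric K\"ahler--Einstein metrics, Berman and \"Onnheim \cite{BO} proved propagation of chaos for interacting diffusions whose energy has a Hessian bounded only from below. Their proof uses compactness and gives no rate. The purpose of this paper is to find the rate. We first state the general results and then the application to permanental point processes.

\subsection{Propagation of chaos and its rate}

Fix $\beta\in\,]0,\infty]$, set $\sigma=\sqrt{2/\beta}$ and consider the system
\begin{equation}\label{sde}
dx_i(t)=-b_i(t)\,dt+\sigma\,dB_i(t),\qquad (b_1,\dots,b_N)\in\partial E^{(N)}(x_1,\dots,x_N).
\end{equation}
Here $\partial$ is the subdifferential, the $B_i$ are independent Brownian motions in $\R^n$, and the $x_i(0)$ are independent with law $\mu_0$. Write $\delta_N(x)=\frac1N\sum\delta_{x_i}$ and $\|x\|_N^2=\frac1N\sum|x_i|^2$, and let $d_p$ be the $L^p$-Wasserstein distance.

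Let $E$ be a real-valued functional on $\mathcal P_2(\R^n)$. If $\xi$ is a random vector we write $E(\xi)$ for the value of $E$ at its law, and $\|\xi\|$ for its $L^2$-norm. The \emph{Main Assumptions} are the following, for some $\lambda\in\R$ and $L>0$.
\begin{itemize}
\item[(A1)] $\xi\mapsto E(\xi)-\frac\lambda2\|\xi\|^2$ is convex.
\item[(A2)] $|E(\xi)-E(\xi')|\le L\,\EE\big[(1+|\xi|+|\xi'|+\|\xi\|+\|\xi'\|)\,|\xi-\xi'|\big]$.
\item[(A3)] $E^{(N)}(x)-\frac\lambda2\sum|x_i|^2$ is convex on $\R^{nN}$ and, for some $c_N\in\R$ and $\epsilon_N\in[0,1]$,
\[
\big|\tfrac1NE^{(N)}(x)-E(\delta_N(x))-c_N\big|\le\epsilon_N(1+\|x\|_N^2).
\]
\end{itemize}
The assumptions of \cite[Theorem 1.1]{BO} imply these, with $\epsilon_N\to0$ (Section \ref{sec:main}). Condition (A2) allows the force to grow linearly, whereas \cite{BO} requires it to be bounded. We will see that the equation
\begin{equation}\label{mkv}
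dY_t=-V_t\,dt+\sigma\,dB_t,\qquad V_t\in\partial E(Y_t),\qquad Y_0\sim\mu_0,
\end{equation}
has a unique solution. Its law $\mu_t$ is the Wasserstein gradient flow of $F_\beta=E+H/\beta$, where $H$ is the Boltzmann entropy. Let $Y_i$ be the solution driven by $(x_i(0),B_i)$, so that the $Y_i$ are independent, and put $Y=(Y_1,\dots,Y_N)$. Set
\[
r_N=\begin{cases}N^{-1/2},&n\le3,\\ N^{-1/2}\log(1+N),&n=4,\\ N^{-2/n},&n\ge5.\end{cases}
\]

\begin{thm}\label{thm:main}
Suppose that the Main Assumptions hold, that $\beta\ge\beta_0>0$ and that $\int|x|^q\mu_0\le M$ for some $q>4$. Then
\[
\EE\sup_{t\le T}\|x(t)-Y(t)\|_N^2+\sup_{t\le T}\EE\,d_2^2\big(\delta_N(x(t)),\mu_t\big)\le C(r_N+\epsilon_N),
\]
where $C$ depends only on $n,L,\lambda,\beta_0,q,M,T$. Moreover:
\begin{itemize}
\item If $\lambda>0$ and $\epsilon_N\le\lambda/8$, then $\EE\|x(t)-Y(t)\|_N^2$ and $\EE\,d_2^2(\delta_N(x(t)),\mu_t)$ obey this bound for all $t\ge0$, with $C$ independent of $t$.
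\item If only $\mu_0\in\mathcal P_2(\R^n)$ and $\epsilon_N\to0$, then these two expectations tend to zero, locally uniformly in $t$.
\end{itemize}
\end{thm}

The last point contains \cite[Theorem 1.1]{BO}. The quantity $r_N$ is the Fournier--Guillin bound \cite{FG} for $\EE\,d_2^2$ of an independent sample, and the powers of $N$ in it are already optimal at $t=0$. The pathwise error, in contrast, vanishes at $t=0$ and is $O(1/N)$ for smooth pair interactions \cite{Sz}. Under the Main Assumptions it can be as large as Theorem \ref{thm:main} permits.

\begin{thm}\label{thm:lower}
There are $L,\lambda$ and $c>0$, depending only on $n$, with the following property. In each case below and for every large $N$, there are a functional $E$ that satisfies (A1) and is $L$-Lipschitz for $d_1$, and a measure $\mu_0$ on $[-1,1]^n$, such that for $E^{(N)}=NE(\delta_N)$
\[
\sup_{t\le1}\EE\|x(t)-Y(t)\|_N^2\ge\begin{cases}cN^{-2/n},&n\ge3,\ 1\le\beta\le\infty,\\ cN^{-1/2},&n\ge1,\ \beta=\infty,\\ cN^{-1/2}/\log N,&n\ge1,\ 1\le\beta<\infty.\end{cases}
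\]
The linear dependence on $\epsilon_N$ in Theorem \ref{thm:main} is also optimal.
\end{thm}

When $n\le3$ the extremal examples have an atomic initial measure. For a well spread measure, independent sampling has the smaller mean square errors $N^{-1}$, $N^{-1}\log N$ and $N^{-2/3}$ in dimensions $1,2,3$. It is natural to ask whether the particle system then does as well. It does not, and we determine the correct exponent in the periodic setting. Call $E$ \emph{periodic} if $E(\mu)$ depends only on the image of $\mu$ in $\T=\R^n/\Z^n$, and let $d_{p,\T}$ be the Wasserstein distance between such images.

\begin{thm}\label{thm:torus}
Let $n\le3$ and $\beta<\infty$. Suppose that $E$ is periodic, satisfies (A1) and is $L$-Lipschitz for $d_1$, and let $E^{(N)}=NE(\delta_N)$. If the image of $\mu_0$ in $\T$ has a density with values in $[1/A,A]$, then for $N\ge2$
\[
\sup_{t\le T}\EE\,d_{2,\T}^2\big(\delta_N(x(t)),\mu_t\big)\le CN^{-\frac4{n+4}}\log N,
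\]
where $C$ depends only on $n,L,\lambda,\beta,A,T$. Conversely, let $\beta=1$ and let $\mu_0$ be uniform on the unit cube. For every large $N$ there is such an $E$, with $L$ and $\lambda$ depending only on $n$, for which
\[
\sup_{t\le1}\EE\,d_{1,\T}\big(\delta_N(x(t)),\mu_t\big)\ge c(n)\,N^{-\frac2{n+4}}.
\]
\end{thm}

For $n\ge4$ the optimal exponent in this periodic problem is $2/n$, by Theorem \ref{thm:main} and the fact that $N$ points cannot approximate the uniform measure to better than $cN^{-1/n}$. In every dimension it is therefore $\min\{\frac4{n+4},\frac2n\}$.

\subsubsection{Idea of the proofs and comparison with previous results}

We differentiate $\|x-Y\|_N^2$ and apply the subgradient inequality to both drifts. The energy of the interacting particles cancels, and what remains involves only independent samples. Estimating it by the Lipschitz property would lose a square root in high dimension. But a convex, law-invariant functional is monotone for the convex order, so the samples need only be tested against \emph{convex} functions, and these have the metric entropy of $C^2$ functions.

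For Theorem \ref{thm:torus} we remove from the empirical measure the noise at frequencies above $K$, and estimate the rest in a weighted $H^{-1}$-norm. The remaining noise costs $K^n/N$. The removed noise changes the energy by about $K^{n/2-2}N^{-1/2}$. The two balance at $K=N^{1/(n+4)}$.

The results of \cite{BO} were extended in \cite{BO2}, which covers singular pair interactions on the line that fall outside (A2). A proof by $\Gamma$-convergence for $\lambda$-convex potentials is given in \cite{CDP}. These results are qualitative. Condition (A1) is the total convexity of Cavagnari, Savar\'e and Sodini \cite{CSS}, whose Lagrangian viewpoint we use; their particle limits concern evolutions without Brownian noise.

The rates that we know of need more regularity or more structure. For a drift that is Lipschitz in position and measure, the synchronous coupling \cite{Sz} gives the bound $r_N$; see \cite{CD}. Arnese and Lacker \cite{AL} obtain sharp bounds on marginals for drifts with six bounded derivatives, including displacement convex Langevin dynamics. For pair interactions, entropy methods allow rough kernels \cite{JW} and give rates on which we do not improve. None of these results covers the class (A1)--(A3).

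Several ingredients are borrowed. Entropy bounds for convex functions \cite{Br} were applied to empirical transport costs in \cite{Ch}. The duality in Lemma \ref{lem:order} is that of barycentric transport \cite{GRST}; see \cite{KKRW} for statistical questions on the convex order. Heat smoothing combined with an $H^{-1}$ linearization goes back to \cite{AST}. Our first lower bound is a convex gradient version of an example in \cite{AL}, where the drift is a distance to the limiting law. Finally, Munoz \cite{Mu} found the optimal rate for value functions in mean field control, including an exceptional exponent in dimension one that also comes from splitting the noise by frequency. That problem and its exponents differ from ours.

\subsection{Application to permanental point processes}

Let $P\subset\R^n$ be a convex body with $0$ in its interior, let $\nu_P$ be its uniform probability measure and let $p_1,\dots,p_N$ be the points of $P\cap(\Z/k)^n$. Following \cite{BO}, set
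\[
E^{(N)}(x)=\frac1k\log\sum_{\pi\in S_N}e^{k\sum_ix_i\cdot p_{\pi(i)}},\qquad E(\mu)=\max_\gamma\int x\cdot p\,\gamma,
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\nu_P$. By \cite[Theorem 1.3]{BO}, for $\beta<\infty$ the flow $\mu_t=\rho_tdx$ solves
\[
\partial_t\rho_t=\beta^{-1}\Delta\rho_t+\dv(\rho_t\nabla\phi_t),\qquad\phi_t\text{ convex},\quad(\nabla\phi_t)_*\mu_t=\nu_P .
\]
The static solutions correspond to toric K\"ahler--Einstein metrics.

\begin{cor}\label{cor:perm}
Let $\beta\in\,]0,\infty]$ and let $\mu_0$ have a finite moment of order $q>4$. For large $k$, the left hand side of the estimate in Theorem \ref{thm:main} is at most $Ck^{-1}\log k$ if $n\ge2$, and at most $Ck^{-1/2}$ if $n=1$.
\end{cor}

\subsection{Organization}

Theorem \ref{thm:main} is proved in Section \ref{sec:general} and the upper bound of Theorem \ref{thm:torus} in Section \ref{sec:torus}. Section \ref{sec:lower} contains the lower bounds and Section \ref{sec:perm} the permanental case. The last section lists what remains open.

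\section{General setup and proof of Theorem \ref{thm:main}}\label{sec:general}

\subsection{Notation}

Constants $C,c>0$ may change from line to line and depend only on the parameters of the statement being proved. We write $\langle x,y\rangle_N=\frac1N\sum x_i\cdot y_i$. We will use two standard estimates. First, by \cite[Theorem 1]{FG}, if $\xi_1,\dots,\xi_N$ are independent with law $\mu$ and $\int|x|^q\mu\le C$ for some $q>4$, then
\begin{equation}\label{fg}
\EE\,d_2^2(\delta_N(\xi),\mu)\le Cr_N .
\end{equation}
Second, on $\R^n$ or $\T$,
\begin{equation}\label{peyre}
\mu=\rho\,dx,\quad\nu-\mu=-\dv\Theta\qquad\Longrightarrow\qquad d_2^2(\mu,\nu)\le4\int|\Theta|^2/\rho\,dx .
\end{equation}
This is the Benamou--Brenier formula along $(1-s)\mu+s\nu$; see \cite{Pe}.

\subsection{The Main Assumptions}\label{sec:main}

In \cite[Section 2.3]{BO} the $E^{(N)}$ are symmetric, $\lambda$-convex on $\R^{nN}$ and $L$-Lipschitz in each variable. The functional $E$ is the limit of $E^{(N)}/N$, uniformly for bounded $x_i$, and is $L$-Lipschitz for $d_1$. So (A2) holds. Condition (A1) follows by approximating the law of a pair $(\xi,\xi')$ by empirical measures. Projecting each $x_i$ on the ball of radius $R$ changes $E^{(N)}/N$ and $E(\delta_N)$ by at most $L\|x\|_N^2/R$. Hence (A3) holds with $\epsilon_N\to0$.

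Now assume (A1)--(A3). We work on a standard probability space carrying $Y_0$, $B$ and a uniform variable $U$, all independent. We write $V\in\partial E(\xi)$ if
\begin{equation}\label{sub}
E(\xi')\ge E(\xi)+\EE\,V\cdot(\xi'-\xi)+\tfrac\lambda2\|\xi'-\xi\|^2\qquad\text{for all }\xi'\in L^2 .
\end{equation}
Since $E$ is continuous on $L^2$, the set $\partial E(\xi)$ is non-empty. If $(\xi,V)$ is independent of $U$, then every joint law of $(\xi,V,\xi')$ with the given $(\xi,V)$-marginal can be realized, so \eqref{sub} holds for all couplings. Letting $\xi'\to\xi$ along lines in (A2) gives
\begin{equation}\label{growth}
|V|\le2L(1+|\xi|+\|\xi\|)\quad\text{a.s.}
\end{equation}
Adding two instances of \eqref{sub} gives
\begin{equation}\label{mono}
\EE(V-V')\cdot(\xi-\xi')\ge\lambda\|\xi-\xi'\|^2,\qquad V\in\partial E(\xi),\ V'\in\partial E(\xi').
\end{equation}

Put $\bar E(\xi)=E(\xi)-\frac\lambda2\|\xi\|^2$ and $\bar V=V-\lambda\xi$. Then $\bar E$ is convex, it satisfies (A2) with a larger constant, and $\bar V$ is an ordinary subgradient of $\bar E$. For any $\sigma$-algebra $\mathcal G$,
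\begin{equation}\label{jensen}
\bar E(\EE[\xi|\mathcal G])\le\bar E(\xi).
\end{equation}
Indeed, averages of conditionally independent copies of $\xi$ have energy at most $\bar E(\xi)$, and they converge in $L^2$ to $\EE[\xi|\mathcal G]$. Testing \eqref{sub} with $\EE[\xi'|\xi]$ and using \eqref{jensen} shows that $\EE[V|\xi]\in\partial E(\xi)$ whenever $V\in\partial E(\xi)$.

\subsection{The limiting process and the gradient flow}

\begin{prop}\label{prop:exist}
For $Y_0\in L^2$, equation \eqref{mkv} has a unique solution $(Y,V)$ adapted to $(Y_0,B)$, with $V\in L^2([0,T]\times\Omega)$ and $V_t\in\partial E(Y_t)$ for a.e. $t$. Moreover:
\begin{enumerate}
\item Two solutions driven by $B$ satisfy $\|Y_t-Y_t'\|\le e^{-\lambda t}\|Y_0-Y_0'\|$.
\item If $\EE|Y_0|^q\le M$ with $q\ge2$, then $\EE|Y_t|^q\le C$ for $t\le T$. If $\lambda>0$, this holds for all $t\ge0$.
\item The law $\mu_t$ of $Y_t$ is the gradient flow of $F_\beta$ in the sense of the Evolution Variational Inequality.
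\end{enumerate}
\end{prop}

\begin{proof}
Uniqueness and (1) follow from \eqref{mono}. For existence, let $Y^h$ be the Euler scheme whose drift on $[jh,(j+1)h[$ is $-V^h$, where $V^h\in\partial E(Y^h_{jh})$ is a function of $Y^h_{jh}$. By \eqref{growth}, $Y^h$ and $V^h$ are bounded in $L^2$ on $[0,T]$, and $\|Y^h_t-Y^h_{jh}\|\le C\sqrt h$ on each step. So \eqref{mono} gives
\[
\tfrac d{dt}\|Y^h_t-Y^{h'}_t\|^2\le-2\lambda\|Y^h_t-Y^{h'}_t\|^2+C(\sqrt h+\sqrt{h'}).
\]
Thus $Y^h$ converges in $C([0,T];L^2)$, and along a subsequence $V^h$ converges weakly. Inequality \eqref{sub}, integrated against a non-negative function of time, passes to the limit. Taking $\xi'$ in a countable dense set gives $V_t\in\partial E(Y_t)$ for a.e. $t$.

(2) On $[0,T]$ use \eqref{growth} and Gronwall's lemma. Suppose $\lambda>0$. Comparing with a subgradient at $0$ in \eqref{mono} gives
\[
\tfrac d{dt}\|Y_t\|^2\le-2\lambda\|Y_t\|^2+4L\|Y_t\|+n\sigma^2,
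\]
so $\|Y_t\|$ is bounded. Let $(Y',V')$ be an independent copy of $(Y,V)$ and, at a given time, let $\mathcal A$ be the event $(\bar V-\bar V')\cdot(Y-Y')<0$. By symmetry, the variable $\xi'$ equal to $Y'$ on $\mathcal A$ and to $Y$ elsewhere has the law of $Y$. Hence
\[
0\ge\EE\,\bar V\cdot(\xi'-Y)=-\tfrac12\EE\,1_{\mathcal A}(\bar V-\bar V')\cdot(Y-Y'),
\]
and $\mathcal A$ is null. It\^o's formula now gives
\[
\tfrac d{dt}\EE|Y-Y'|^q\le-q\lambda\,\EE|Y-Y'|^q+C\,\EE|Y-Y'|^{q-2},
\]
which bounds the centered $q$-th moment.

(3) Fix $\nu$ with $F_\beta(\nu)<\infty$. Let $\mu'$ be the law of $Y'=Y_t+\sigma(B_{t+h}-B_t)$, and let $\xi\sim\nu$ be optimally coupled to $Y'$. Since $Y_{t+h}=Y'-\int_t^{t+h}V_s\,ds$ and $\|Y_s-Y'\|=O(\sqrt h)$, inequality \eqref{sub} yields
\[
\tfrac12d_2^2(\mu_{t+h},\nu)\le\tfrac12d_2^2(\mu',\nu)+\int_t^{t+h}\Big(E(\nu)-E(\mu_s)-\tfrac\lambda2d_2^2(\mu_s,\nu)\Big)ds+O(h^{3/2}).
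\]
The heat flow is the gradient flow of $H$ \cite[Section 11.2]{AGS}. So for $\beta<\infty$
\[
\tfrac12d_2^2(\mu',\nu)\le\tfrac12d_2^2(\mu_t,\nu)+\tfrac h\beta\big(H(\nu)-H(\mu')\big),
\]
while $\mu'=\mu_t$ for $\beta=\infty$. Sum over a partition of $[t_0,t_1]$ and let $h\to0$. As $H$ is lower semicontinuous and bounded below on bounded sets, Fatou's lemma gives
\[
\tfrac12d_2^2(\mu_{t_1},\nu)-\tfrac12d_2^2(\mu_{t_0},\nu)\le\int_{t_0}^{t_1}\Big(F_\beta(\nu)-F_\beta(\mu_s)-\tfrac\lambda2d_2^2(\mu_s,\nu)\Big)ds .
\]
This is the integral form of the Evolution Variational Inequality \cite[Section 3]{MS}.
\end{proof}

By (A3) the subgradients of $E^{(N)}$ grow at most linearly. The same Euler scheme, run path by path in $\R^{nN}$, shows that \eqref{sde} has a unique solution, and that $\|x(t)-x'(t)\|_N\le e^{-\lambda t}\|x(0)-x'(0)\|_N$ for two solutions with the same noise. Part (3), applied on $\R^{nN}$ to $\mu\mapsto\int E^{(N)}\mu$, identifies the law of $x(t)$ with the gradient flow used in \cite{BO}.

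\subsection{Sampling in the convex order}

For $z\in(\R^n)^N$, write $z\prec\eta$ if there are probability measures $\kappa_1,\dots,\kappa_N$ with barycenters $z_1,\dots,z_N$ and with $\frac1N\sum\kappa_i=\eta$. For $\eta\in\mathcal P_2(\R^n)$ such $z$ form a compact convex set. By \eqref{jensen} and Jensen's inequality,
\begin{equation}\label{dom}
z\prec\eta\quad\Longrightarrow\quad\bar E(\delta_N(z))\le\bar E(\eta),\qquad\|z\|_N^2\le\int|y|^2\eta .
\end{equation}

\begin{lem}\label{lem:order}
Let $(\xi_i,R_i)$ be independent copies of a pair $(\xi,R)$ with $R\ge\max\{1,|\xi|\}$ and $\EE R^q\le M$, where $q>4$. Let $\eta$ be the law of $\xi$. Then
\[
\EE\min_{z\prec\eta}\frac1N\sum_i\big(R_i|z_i-\xi_i|+|z_i-\xi_i|^2\big)\le C(n,q,M)\,r_N .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that if $\eta$ is supported in the unit ball, then
\begin{equation}\label{ball}
\EE\min_{z\prec\eta}\frac1N\sum|z_i-\xi_i|\le C(n)\,r_N .
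\end{equation}
By the minimax theorem the minimum equals
\[
\max_{|u_i|\le1}\Big(\langle u,\xi\rangle_N-\max_{z\prec\eta}\langle u,z\rangle_N\Big).
\]
The inner maximum is the maximal correlation between $\delta_N(u)$ and $\eta$. By Kantorovich duality it equals $\frac1N\sum c_i+\int f\eta$ for some constants $c_i$, where $f(y)=\max_i(u_i\cdot y-c_i)$. Since $u_i\cdot\xi_i\le f(\xi_i)+c_i$, the minimum is at most the supremum of $\int f(\delta_N(\xi)-\eta)$ over convex $1$-Lipschitz functions with $f(0)=0$.

By Bronshtein's theorem \cite{Br}, the restrictions of these functions to $[-1,1]^n$ can be covered by $\exp(Cs^{-n/2})$ balls of radius $s$ in the uniform norm. Dudley's chaining bound, as in \cite{Ch}, shows that the expected supremum is at most
\[
C\inf_{0<s<1}\Big(s+N^{-1/2}\int_s^1u^{-n/4}du\Big)\le Cr_N .
\]

\emph{Step 2.} For $j\ge0$ let $p_j$ be the probability of the shell $\{2^{j-1}<R\le2^j\}$. Let $\eta_j$ be the conditional law of $\xi$ on it, and let $N_j$ be the number of samples in it. Condition on which shell each sample belongs to, and apply \eqref{ball} in each shell after scaling. We get measures $\kappa_i'$, averaging to $\eta_j$ over shell $j$, whose barycenters $z_i'$ satisfy
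\[
\EE\,\frac1N\sum_{i\in\text{shell }j}|z_i'-\xi_i|\le C2^j\,\EE\Big[\frac{N_j}Nr_{N_j}\Big]\le C2^j\sqrt{p_j}\,r_N .
\]
The last step uses that $\sqrt m\,r_m$ is non-decreasing in $m$.

To correct the masses, let $\kappa$ be the normalization of $\sum_j(p_j-N_j/N)_+\eta_j$ (it is not needed if this measure vanishes). For $i$ in shell $j$ set
\[
\kappa_i=\alpha_j\kappa_i'+(1-\alpha_j)\kappa,\qquad\alpha_j=\min\{1,Np_j/N_j\}.
\]
Then $\frac1N\sum\kappa_i=\eta$, so the barycenters $z_i$ of the $\kappa_i$ satisfy $z\prec\eta$. The cost $R_i|y-\xi_i|+|y-\xi_i|^2$ is convex in $y$. It is at most $3\cdot2^j|z_i'-\xi_i|$ at $y=z_i'$, and at most $C(R_i^2+|y|^2)$ everywhere. So the expected cost of $z$ is at most
\[
C\sum_j4^j\big(\sqrt{p_j}\,r_N+\EE|N_j/N-p_j|\big)\le Cr_N\sum_j4^j\sqrt{p_j}.
\]
The sum is bounded, because $p_j\le M2^{-q(j-1)}$ and $q>4$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

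Set $D(t)=\|x(t)-Y(t)\|_N^2$. The noises cancel, so $D$ is absolutely continuous and $D(0)=0$. Fix a time at which $V_t\in\partial E(Y_t)$ and drop it from the notation. Put $\bar b=b-\lambda x$ and $\bar V_i=V_i-\lambda Y_i$. Then
\[
\tfrac12D'+\lambda D=\langle\bar b,Y-x\rangle_N+\langle\bar V,x-Y\rangle_N .
\]
Let $\eta$ be the law of $\bar V_1$ and let $R_i=1+|Y_i|+|\bar V_i|$. By \eqref{growth} and Proposition \ref{prop:exist}, $\EE R_i^q\le C$. Apply Lemma \ref{lem:order} to $(Y_i,R_i)$ and to $(\bar V_i,R_i)$. We get minimizers $Y^*\prec\mu_t$ and $V^*\prec\eta$, with costs $K_1$ and $K_2$ satisfying $\EE(K_1+K_2)\le Cr_N$.

For the first term, (A3) gives
\[
\langle\bar b,Y-x\rangle_N\le\bar E(\delta_N(Y))-\bar E(\delta_N(x))+\epsilon_N(2+3\|Y\|_N^2+2D).
\]
By \eqref{dom} we have $\|Y^*\|_N\le C$, and so $\|Y\|_N\le C+\|Y-Y^*\|_N$. Hence (A2) and \eqref{dom} give
\[
\bar E(\delta_N(Y))\le\bar E(\delta_N(Y^*))+CK_1\le\bar E(\mu_t)+CK_1 .
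\]

For the second term, let $\kappa_i$ be the measures witnessing $V^*\prec\eta$. Freeze the configuration $x$, and apply the subgradient inequality for $\bar E$ to a variable $\xi'$ whose joint law with the subgradient is $\frac1N\sum\delta_{x_i}\otimes\kappa_i$. This gives
\[
\bar E(\delta_N(x))\ge\bar E(\mu_t)+\langle V^*,x\rangle_N-\EE\,\bar V_1\cdot Y_1 .
\]
For any $\theta>0$, writing $x=Y+(x-Y)$ shows that
\[
\langle\bar V-V^*,x\rangle_N\le\theta D+(1+\tfrac1{4\theta})K_2 .
\]
Set $K_3=|\langle\bar V,Y\rangle_N-\EE\,\bar V_1\cdot Y_1|$. Since $\EE R_1^4\le C$, we have $\EE K_3\le CN^{-1/2}$. We obtain
\[
\langle\bar V,x-Y\rangle_N\le\bar E(\delta_N(x))-\bar E(\mu_t)+\theta D+(1+\tfrac1{4\theta})K_2+K_3 .
\]

When the two estimates are added, the energies cancel:
\[
\tfrac12D'\le(-\lambda+\theta+2\epsilon_N)D+K(t),\qquad K\ge0,\quad\EE K(t)\le C_\theta(r_N+\epsilon_N).
\]
Gronwall's lemma with $\theta=1$ bounds $\EE\sup_{t\le T}D$. If $\lambda>0$ and $\epsilon_N\le\lambda/8$, take $\theta=\lambda/4$. The coefficient of $D$ is then at most $-\lambda/2$, and the bound on $\EE K$ is uniform in time by Proposition \ref{prop:exist}. The Wasserstein estimates follow from $d_2^2(\delta_N(x),\delta_N(Y))\le D$ and \eqref{fg}.

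Finally, if only $\mu_0\in\mathcal P_2(\R^n)$, replace each $x_i(0)$ by its projection on the ball of radius $R$. By the two contraction properties, this changes $x(t)$, $Y(t)$ and $\mu_t$ by at most $C\int_{|x|>R}|x|^2\mu_0$ in mean square, for $t\le T$. Let $N\to\infty$ and then $R\to\infty$. \qed

\section{The periodic setting}\label{sec:torus}

\subsection{Setup}

Rescaling time and energy, we take $\beta=1$. Fix $\Lambda>0$ with $\lambda\ge-\Lambda$. All measures now live on $\T$, and integrals with no measure indicated are taken with respect to $dy$. Let $P_u=e^{u\Delta}$ be the heat semigroup and $p_u$ its kernel. For bounded $u$ we have
\begin{equation}\label{heat}
p_u\le Cu^{-n/2},\qquad|\nabla p_u|\le Cu^{-1/2}p_{2u}.
\end{equation}
Let $m_t$ be the empirical measure and write $bm=\frac1N\sum b_i\delta_{x_i}$. Let $\rho_t$ be the density of $\mu_t$ and let $v_t(y)=\EE[V_t\,|\,Y_t=y\bmod\Z^n]$. Then $|b_i|\le L$, $|v|\le L$, and
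\[
dm=(\Delta m+\dv(bm))\,dt+dM,\qquad\partial_t\rho=\Delta\rho+\dv(v\rho),
\]
where $\int f\,dM=\frac{\sqrt2}N\sum\nabla f(x_i)\cdot dB_i$.

By Duhamel's formula, a Fokker--Planck equation with bounded drift has only one measure-valued solution with given initial datum. Aronson's two-sided Gaussian bounds for its fundamental solution \cite{Ar} therefore give
\begin{equation}\label{aronson}
c\le\rho_t\le C\qquad(t\le T).
\end{equation}
The same holds for the density of $\EE m_t$, which solves an equation of the same type. Finally, define
\[
W_t=P_t(m_0-\rho_0)+\int_0^tP_{t-s}\,dM_s ,
\]
so that
\begin{equation}\label{duhamel}
m_t=P_t\rho_0+W_t+\int_0^tP_{t-s}\dv(bm_s)\,ds .
\end{equation}

\subsection{Semiconvex test functions}

Let $\mathcal S$ be the set of periodic functions with $\nabla^2f\ge-I$, and set
\[
\zeta(\mu,\nu)=\sup_{f\in\mathcal S}\int f(\mu-\nu).
\]
By mollification it is enough to use smooth $f$. For $f\in\mathcal S$ we have $|\nabla f|\le\sqrt n$, and $\Delta f+n$ is non-negative with integral $n$.

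\begin{lem}\label{lem:zeta}
For probability measures $\mu,\nu$ on $\T$ we have $E(\mu)-E(\nu)\le\Lambda\,\zeta(\mu,\nu)$.
\end{lem}

\begin{proof}
Let $\xi$ be a bounded variable whose law projects to $\mu$, let $V\in\partial E(\xi)$ be a function of $\xi$, and let $\eta$ be the law of $\xi+V/\Lambda$ on $\T$. Completing the square in \eqref{sub} gives
\[
E(\xi')\ge E(\mu)-\tfrac\Lambda2\big(\|\xi'-\xi-V/\Lambda\|^2-\|V/\Lambda\|^2\big).
\]
Optimize over those $\xi'$ whose law projects to $\nu$, and note that $\|V/\Lambda\|\ge d_{2,\T}(\mu,\eta)$. We get
\[
E(\mu)-E(\nu)\le\tfrac\Lambda2\big(d_{2,\T}^2(\nu,\eta)-d_{2,\T}^2(\mu,\eta)\big)\le\Lambda\int\varphi(\nu-\mu),
\]
where $\varphi$ is a Kantorovich potential for $\frac12d_{2,\T}^2(\nu,\eta)$. Since $-\varphi\in\mathcal S$, the lemma follows.
\end{proof}

\begin{lem}\label{lem:semi}
Let $f\in\mathcal S$ be smooth, let $\xi$ be a smooth periodic vector field and let $\tau>0$. Set $D_f(y,z)=f(y+z)-f(y)-\nabla f(y)\cdot z+\frac12|z|^2$, which is non-negative. Then:
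\begin{enumerate}
\item $\int|\nabla^2f|\,g\le C\int(g+|\nabla g|)$ for every Lipschitz function $g\ge0$.
\item $\int D_f(y,\xi(y))\,dy\le C\int(|\xi|^2+|\xi||\nabla\xi|)$.
\item $\int(P_\tau f-f)\,\mu\le3n\tau\|P_\tau\mu\|_\infty$ for every probability measure $\mu$.
\item $f(y+P_\tau\xi(y))\le P_\tau[f\circ(\mathrm{id}+\xi)](y)+2n\tau+P_\tau|\xi|^2(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use $|\nabla^2f|\le C(\Delta f+n+1)$ and integrate by parts.

(2) Since $D_f$ is convex in $z$, it suffices to treat $\xi=g\,e$, where $e$ is a unit coordinate vector and $g$ is a scalar function. Let $A_s=\{g>s\}$. The set $\{g>0\}$ contributes to $\int(D_f-\frac12g^2)$ the amount
\[
\int_0^\infty\!\!\int_{A_s}\big(\partial_ef(y+se)-\partial_ef(y)\big)\,dy\,ds\le\sqrt n\int_0^\infty s\operatorname{Per}(A_s)\,ds=\sqrt n\int g_+|\nabla g|,
\]
by the coarea formula. The set $\{g<0\}$ is treated in the same way.

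(3) The function $F=f+\frac12|y|^2$ is convex on $\R^n$, so $s\mapsto P_{s^2}F(y)$ is convex. Hence
\[
P_\tau f-f\le P_\tau F-F\le P_{4\tau}F-P_\tau F=\int_\tau^{4\tau}P_u(\Delta f+n)\,du .
\]
Integrate against $\mu$, and use $\|P_u\mu\|_\infty\le\|P_\tau\mu\|_\infty$ for $u\ge\tau$.

(4) Let $G$ be a centered Gaussian with covariance $2\tau I$ and let $X=y+G+\xi(y+G)$. Jensen's inequality for $F$ gives $f(\EE X)\le\EE f(X)+\frac12\EE|X-\EE X|^2$. The last term is at most $\EE|G|^2+\EE|\xi(y+G)|^2$.
\end{proof}

\subsection{Estimates on the noise}

Set $s(u)=(Nu^{n/2})^{-1/2}$. The next lemma uses only that the drift is bounded.

\begin{lem}\label{lem:noise}
Let $t\le T$, $0<u\le1$ and $p\ge2$, and suppose that $p\,s(u)^2\le1$. Then, with $C$ independent of $p$, $u$ and $N$,
\[
\sup_y\|P_uW_t(y)\|_{L^p(\Omega)}\le C\sqrt p\,s(u).
\]
\end{lem}

\begin{proof}
Let $\alpha(t)=\sup_{t'\le t}\sup_y\|P_um_{t'}(y)\|_{L^p(\Omega)}$. It is finite, and it also bounds the norm of $P_{u'}m_{t'}(y)$ for $u'\ge u$.

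The term $P_{u+t}(m_0-\rho_0)(y)$ is an average of $N$ independent centered variables, each with supremum and variance at most $Cu^{-n/2}$. By Bernstein's inequality its $L^p$-norm is at most $C(\sqrt p\,s(u)+p\,s(u)^2)\le C\sqrt p\,s(u)$.

By \eqref{heat}, the stochastic integral in $P_uW_t(y)$ has quadratic variation at most
\[
\frac CN\int_0^t(u+t-t')^{-1-n/2}P_{2(u+t-t')}m_{t'}(y)\,dt' .
\]
The $L^{p/2}$-norm of this is at most $Cs(u)^2\alpha(t)$. The Burkholder--Davis--Gundy inequality, whose constant is $O(\sqrt p)$ for continuous martingales, gives
\[
\|P_uW_t(y)\|_{L^p(\Omega)}\le C\sqrt p\,s(u)\,(1+\alpha(t))^{1/2}.
\]
On the other hand, \eqref{duhamel} and \eqref{heat} give
\begin{equation}\label{pointwise}
P_um_t\le A+|P_uW_t|+C\int_0^t(t-t')^{-1/2}P_{2(u+t-t')}m_{t'}\,dt' .
\end{equation}
Therefore
\[
\alpha(t)\le A+C(1+\alpha(t))^{1/2}+C\int_0^t(t-t')^{-1/2}\alpha(t')\,dt' .
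\]
Absorbing the square root and applying the singular Gronwall lemma gives $\alpha\le C$.
\end{proof}

From now on $N$ is large and
\[
h=N^{-\frac2{n+4}},\qquad\tau=h^2,\qquad\text{so that}\qquad s(h)^2=h\,s(h)=\tau .
\]
Since $n\le3$, the number $s(\tau)$ is a negative power of $N$. Take $p=\log N$ in Lemma \ref{lem:noise} and use $\|P_uW\|_\infty\le Cu^{-n/2p}\|P_{u/2}W\|_{L^p(\T)}$. We obtain
\begin{equation}\label{sup}
\big\|\,\|P_uW_t\|_\infty\big\|_{L^p(\Omega)}\le C\sqrt{\log N}\,s(u),\qquad\tau/2\le u\le h .
\end{equation}
Define
\[
a_t=\|P_\tau m_t\|_\infty\ge1,\qquad z_t=\int_{\tau/2}^h\|P_uW_t\|_\infty\,du .
\]
We claim that, for a suitable $C$,
\begin{equation}\label{az}
\EE z_t^2\le C\tau^2\log N,\qquad\EE a_t\le C,\qquad\PP\Big(\int_0^Ta_t^2\,dt>C\Big)\le\frac1N .
\end{equation}
The first bound follows from \eqref{sup}, because $\int_0^hs(u)\,du\le Chs(h)$ for $n\le3$. For the other two, put $w_t=\|P_\tau W_t\|_\infty$. By \eqref{pointwise},
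\[
a_t\le A+w_t+C\int_0^t(t-t')^{-1/2}a_{t'}\,dt' .
\]
Gronwall's lemma gives $\EE a_t\le C$ and $\|a\|_{L^2(0,T)}\le C(1+\|w\|_{L^2(0,T)})$. By \eqref{sup} and Markov's inequality, $\PP(\|w\|_{L^2(0,T)}>1)\le(CN^{-c})^{\log N}\le1/N$.

\subsection{Proof of the upper bound in Theorem \ref{thm:torus}}

Write $\bar m=P_\tau m$ and $\bar\rho=P_\tau\rho$. The high-frequency part of the noise is
\[
Z=(P_\tau-P_h)W=-\dv\Theta,\qquad\Theta=\int_\tau^h\nabla P_uW\,du .
\]
Since $\|\Delta f\|_{L^1}\le2n$ for smooth $f\in\mathcal S$, and $\|\nabla P_uW\|_\infty\le Cu^{-1/2}\|P_{u/2}W\|_\infty$,
\begin{equation}\label{Z}
\Big|\int fZ\Big|\le2nz,\qquad\|\Theta\|_\infty\le C\tau^{-1/2}z .
\end{equation}
Let $r=\bar m-\bar\rho-Z$. It is smooth in space, has integral zero, and satisfies
\[
dr=\big(\Delta r+P_\tau\dv(bm-v\rho)\big)dt+P_h\,dM,\qquad r_0=P_h(m_0-\rho_0).
\]
Define $\psi$ and $\Phi$ by
\[
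-\dv(\bar\rho\nabla\psi)=r,\qquad\Phi=\frac12\int\bar\rho\,|\nabla\psi|^2 .
\]

\emph{Step 1: It\^o's formula.} The functional $\Phi$ is quadratic in $r$, with first variation $\psi$. Its first variation in $\bar\rho$ is $-\frac12|\nabla\psi|^2$, and $\partial_t\bar\rho=\Delta\bar\rho+\dv P_\tau(v\rho)$. Bochner's formula gives
\[
\int\psi\,\Delta r=\frac12\int|\nabla\psi|^2\Delta\bar\rho-\int\bar\rho\,|\nabla^2\psi|^2 ,
\]
so the terms containing $\Delta\bar\rho$ cancel. By \eqref{aronson}, the It\^o correction is at most
\[
\frac CN\|\nabla p_h\|_{H^{-1}}^2\le Cs(h)^2=C\tau .
\]
Similarly $\EE\Phi_0\le C\,\EE\|r_0\|_{L^2}^2\le C\tau$. Put
\[
Q=\int\big(|\nabla\psi|^2+|\nabla\psi||\nabla^2\psi|\big),\qquad\xi=P_\tau\nabla\psi,\qquad I=\int\xi\cdot(v\rho-bm).
\]
Then, up to the differential of a local martingale,
\begin{equation}\label{ito}
d\Phi\le\Big(-c\int|\nabla^2\psi|^2+CQ+C\tau+I\Big)dt .
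\end{equation}

\emph{Step 2: the drift term.} Apply the subgradient inequalities at $\rho$ and at $m$, with the displacements $\xi$ and $-\xi$ respectively. We have $\int|\xi|^2(\rho+m)\le\int|\nabla\psi|^2(\bar\rho+\bar m)\le CaQ$, and so
\begin{align*}
I&\le E((\mathrm{id}+\xi)_*\rho)-E(\rho)+E((\mathrm{id}-\xi)_*m)-E(m)+CaQ\\
&\le\Lambda\,\zeta((\mathrm{id}+\xi)_*\rho,m)+\Lambda\,\zeta((\mathrm{id}-\xi)_*m,\rho)+CaQ,
\end{align*}
by Lemma \ref{lem:zeta}. Fix a smooth $f\in\mathcal S$. Parts (3) and (4) of Lemma \ref{lem:semi} let us replace $(\rho,m,\xi)$ by $(\bar\rho,\bar m,\nabla\psi)$. Part (2) then controls the Taylor remainder. With $\mathcal R=Ca(Q+\tau)$ we get
\begin{align*}
\int f(y+\xi)\,\rho-\int f\,m&\le\int f(\bar\rho-\bar m)+\int\bar\rho\,\nabla f\cdot\nabla\psi+\mathcal R,\\
\int f(y-\xi)\,m-\int f\rho&\le\int f(\bar m-\bar\rho)-\int\bar m\,\nabla f\cdot\nabla\psi+\mathcal R .
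\end{align*}
Now $\int\bar\rho\,\nabla f\cdot\nabla\psi=\int fr$ and $\bar m-\bar\rho=r+Z=-\dv(\bar\rho\nabla\psi+\Theta)$. So the first right hand side equals $-\int fZ+\mathcal R$, and the second equals
\[
\int fZ-\int\nabla(\nabla f\cdot\nabla\psi)\cdot(\bar\rho\nabla\psi+\Theta)+\mathcal R .
\]
By Lemma \ref{lem:semi}(1), applied to $g=|\nabla\psi|^2$ and to $g=|\nabla\psi|$, the middle integral is at most $CQ+C\|\Theta\|_\infty\|\nabla\psi\|_{H^1}$ in absolute value. Using \eqref{Z} and taking suprema over $f$, we conclude that
\[
I\le C\big(aQ+a\tau+z+\tau^{-1/2}z\,\|\nabla\psi\|_{H^1}\big).
\]

\emph{Step 3: conclusion.} Insert this in \eqref{ito}, and absorb the terms containing $\nabla^2\psi$ by Young's inequality. Up to a local martingale,
\[
d\Phi\le\big(C_1a^2\Phi+C(a\tau+z+z^2/\tau)\big)dt .
\]
Let $\Gamma_t=C_1\int_0^ta^2$. Since $\Phi\ge0$, localization, Fatou's lemma and \eqref{az} give
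\[
\EE\,e^{-\Gamma_t}\Phi_t\le C\tau\log N .
\]
Smoothing by $P_\tau$ moves a measure by at most $\sqrt{2n\tau}$. So \eqref{peyre}, \eqref{aronson} and \eqref{Z} give
\[
d_{2,\T}^2(m,\rho)\le C\tau+2d_{2,\T}^2(\bar m,\bar\rho)\le C(\tau+\Phi+z^2/\tau).
\]
By \eqref{az}, $\Gamma_T\le C$ outside an event of probability at most $1/N$, and on that event we use $d_{2,\T}^2\le n$. Hence $\EE\,d_{2,\T}^2(m_t,\rho_t)\le C\tau\log N$. \qed

\section{Lower bounds}\label{sec:lower}

In all the examples $\lambda\le0$ and $E\ge0$, and $E$ vanishes on the law of $Y_0+\sigma B_t$. So $V=0$ satisfies \eqref{sub}, and by uniqueness $Y_t=Y_0+\sigma B_t$. The energy is designed so that the fluctuations of the empirical measure switch on a small force in a fixed direction. We write $y^1$ for the first coordinate of $y$, and $\ell(\mu)=\int y^1\mu$.

\subsection{Proof of Theorem \ref{thm:lower}}

\emph{The bound $N^{-2/n}$.} If $m$ is supported on $N$ points of $\T$, then $-\frac12\operatorname{dist}(\cdot,\operatorname{supp}m)^2$ belongs to $\mathcal S$. A volume estimate therefore gives
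\[
\zeta(m,dy)\ge\frac12\int\operatorname{dist}(y,\operatorname{supp}m)^2dy\ge cN^{-2/n}=:3\delta^2 .
\]
Let $\mu_0$ be uniform on $[-\frac12,\frac12]^n$ and set
\[
E(\mu)=\big(\zeta(\mu,dy)-\delta\,\ell(\mu)\big)_+ .
\]
This is a supremum of linear functionals whose potentials have Hessian at least $-I$ and bounded gradient. So it satisfies (A1) with $\lambda=-1$ and is Lipschitz for $d_1$.

The function $\zeta(\cdot,dy)$ is invariant under translations. Restricting $E^{(N)}$ to simultaneous translations of all the particles shows that $\frac1N\sum b_i^1\in[-\delta,0]$, with value $-\delta$ whenever $E(\delta_N(x))>0$. Hence $\Delta_t=\ell(\delta_N(x))-\ell(\delta_N(Y))$ satisfies $0\le\Delta_t\le\delta t$.

Consider the event $\sup_{t\le1}|\ell(\delta_N(Y))|\le\delta$. On it $E(\delta_N(x))\ge\delta^2$ throughout $[0,1]$, so $\Delta_1=\delta$. By Doob's inequality it has probability at least $1-C/(N\delta^2)$, which tends to $1$ when $n\ge3$. Since $\|x(1)-Y(1)\|_N\ge\Delta_1$, the bound follows.

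\emph{The bounds $N^{-1/2}$ and $N^{-1/2}/\log N$.} Let $e_1$ be the first coordinate vector and let $\mu_0=\frac12(\delta_{e_1}+\delta_{-e_1})$. Let $\chi$ be a smooth odd function equal to $1$ on $[\frac12,\infty[$. Put $t_0=1$ if $\beta=\infty$, and $t_0=c_1/\log N$ otherwise. Set
\[
E(\mu)=\Big(\int\chi(y^1)\,\mu-\delta\,\ell(\mu)\Big)_+,\qquad\delta^2t_0=\tfrac14N^{-1/2}.
\]
By symmetry $E$ vanishes along the heat flow. Let $S=\frac1N\sum x_i^1(0)$ and $\bar B=\frac1N\sum B_i^1$. If $c_1$ is small, then with probability at least $c$,
\[
S\ge N^{-1/2},\qquad\sup_{t\le t_0}\max_i|\sigma B_i^1|\le\tfrac14,\qquad\sup_{t\le t_0}|\sigma\bar B|\le N^{-1/3}.
\]
On this event, for large $N$, the paths $Y_i(t)+\delta te_1$ solve \eqref{sde} on $[0,t_0]$. Indeed, they stay in the region where $\chi'=0$, and their energy $S-\delta(S+\sigma\bar B+\delta t)$ is positive. By uniqueness, $\|x(t_0)-Y(t_0)\|_N^2=\delta^2t_0^2=\frac14N^{-1/2}t_0$ on this event.

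\emph{The term $\epsilon_N$.} Take $\beta=\infty$, $\mu_0=\delta_0$ and $0<\epsilon\le1$, and set
\[
E=\sqrt\epsilon\,(-\ell)_+,\qquad E^{(N)}=N\sqrt\epsilon\,\big(\sqrt\epsilon-\ell(\delta_N)\big)_+ .
\]
The Main Assumptions hold with $\lambda=0$ and $\epsilon_N=\epsilon$. Here $Y_i=0$ and $x_i(t)=\sqrt\epsilon\,te_1$ for $t\le1$, so $\|x(1)-Y(1)\|_N^2=\epsilon$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:torus}}

We use the notation of Section \ref{sec:torus}, except that now $h=\alpha N^{-2/(n+4)}$, with a small constant $\alpha>0$ to be chosen. Let $u(y)=\cos2\pi y^1$ and set
\[
G(\mu)=h\,\|(P_h-P_{2h})\mu\|_{L^1},\qquad E(\mu)=\Big(G(\mu)-h\int u\,\mu\Big)_+ .
\]
Then $E(dy)=0$, so $\rho_t=1$. Moreover, $E(\mu)$ is the maximum of $\int g\,\mu$ over the functions
\[
g=f-\theta hu,\qquad f=h(P_h-P_{2h})\varphi,\qquad\|\varphi\|_\infty\le\theta\le1 .
\]
These form a convex compact subset of $C^2(\T)$, with $|\nabla f|\le C\sqrt h$ and $|\nabla^2f|\le C$. So $E$ satisfies the hypotheses of the theorem, with constants depending only on $n$. By the formula for the subdifferential of a maximum, $b_i=\nabla g(x_i)$ for some maximizing $g$. In particular $|b_i|\le C\sqrt h$. If $E(m_t)>0$, then $\theta=1$ by homogeneity.

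\emph{Step 1: the drift cannot suppress the fluctuations.} We show that, for a suitable $\alpha$ and some $c_0>0$,
\begin{equation}\label{anti}
\PP\big(G(m_t)>h^2\big)\ge c_0\qquad(t\le1).
\end{equation}
Let $k=p_h-p_{2h}$ and $X(y)=(P_h-P_{2h})W_t(y)$. The density of $\EE m_s$ is bounded below, so It\^o's isometry gives
\[
\EE X(y)^2\ge\frac cN\Big(\|P_tk\|_{L^2}^2+2\int_0^t\|\nabla P_sk\|_{L^2}^2\,ds\Big)=\frac cN\|k\|_{L^2}^2\ge c\,s(h)^2 .
\]
Lemma \ref{lem:noise} gives $\EE X(y)^4\le Cs(h)^4$. By H\"older's inequality, $\EE|X(y)|\ge c\,s(h)$. Since also $\EE\|X\|_{L^1}^2\le Cs(h)^2$, the Paley--Zygmund inequality gives
\[
\PP\big(\|X\|_{L^1}\ge c_2s(h)\big)\ge c_0 .
\]
By \eqref{duhamel},
\[
\|(P_h-P_{2h})m_t-X\|_{L^1}\le C\sqrt h\int_0^\infty\|\nabla P_sk\|_{L^1}\,ds\le C\sqrt h\int_0^\infty\frac{h\,ds}{(h+s)^{3/2}}\le C_2h .
\]
The constants $c_0,c_2,C_2$ do not depend on $\alpha$, and $s(h)/h=\alpha^{-1-n/4}$. Choosing $\alpha$ so small that $c_2s(h)\ge(C_2+2)h$ proves \eqref{anti}.

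\emph{Step 2: a low mode is displaced.} Define $\kappa$ by $\kappa h=\sup_{t\le1}\EE\,d_{1,\T}(m_t,dy)$, and let $U_t=\int u\,m_t$. Then $\EE|U_t|\le2\pi\kappa h$. By \eqref{anti} and Markov's inequality,
\[
\PP(E(m_t)>0)\ge c_0-\PP(U_t\ge h)\ge c_0-2\pi\kappa .
\]
The drift of $U_t$ is
\[
\int\big(\Delta u+\theta h|\nabla u|^2-\nabla f\cdot\nabla u\big)\,m_t .
\]
The integrand is $C$-Lipschitz, so replacing $m_t$ by $dy$ costs at most $Cd_{1,\T}(m_t,dy)$. Moreover $\int\Delta u=0$ and $\int|\nabla u|^2=2\pi^2$, while
\[
\Big|\int\nabla f\cdot\nabla u\Big|=4\pi^2h\Big|\int\varphi\,(P_h-P_{2h})u\Big|\le Ch^2 .
\]
Since $\EE U_0=0$, integrating over $[0,1]$ gives
\[
2\pi\kappa h\ge\EE U_1\ge2\pi^2h(c_0-2\pi\kappa)-C\kappa h-Ch^2 .
\]
For large $N$ this forces $\kappa\ge c$. \qed

\section{Permanental processes: proof of Corollary \ref{cor:perm}}\label{sec:perm}

We have $E(\xi)=\sup\{\EE\,\xi\cdot\xi':\xi'\sim\nu_P\}$. So $E$ satisfies (A1) with $\lambda=0$ and is Lipschitz for $d_1$. The function $E^{(N)}$ is convex, being the logarithm of a sum of exponentials of linear functions.

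Let $\nu_k=\frac1N\sum\delta_{p_j}$, and define $E_k$ as $E$ but with $\nu_k$ in place of $\nu_P$. By Birkhoff's theorem, $NE_k(\delta_N(x))=\max_\pi\sum x_i\cdot p_{\pi(i)}$. Consequently
\[
0\le\frac1NE^{(N)}(x)-E_k(\delta_N(x))\le\frac{\log N!}{kN}\le\frac{\log N}k .
\]
Gluing couplings gives $|E_k-E|(\delta_N(x))\le\|x\|_N\,d_2(\nu_k,\nu_P)$.

We claim that $d_2(\nu_k,\nu_P)\le C/k$. The union of the cubes of side $1/k$ centered at the $p_j$ lies between $(1-C/k)P$ and $(1+C/k)P$. Dividing it by $1+C/k$ gives a set $P'$ with $(1-s)P\subset P'\subset P$, where $s=2C/k$. Its uniform probability measure $\nu'$ is within distance $C/k$ of $\nu_k$. If $\int_Pg=0$, then the trace inequality on dilates of $\partial P$ and the Poincar\'e inequality give
\[
\Big|\int g\,\nu'\Big|\le C\int_{P\setminus(1-s)P}|g|\le Cs\,\|g\|_{W^{1,1}(P)}\le Cs\,\|\nabla g\|_{L^2(P)} .
\]
Hence $\nu'-\nu_P=-\dv\Theta$ for a vector field $\Theta$ supported in $P$ with $\|\Theta\|_{L^2}\le Cs$. The claim follows from \eqref{peyre}.

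Since $N$ is comparable to $k^n$, condition (A3) holds for large $k$ with $\epsilon_N=Ck^{-1}\log k$. Finally, $r_N\le C/k$ for $n\ge2$ and $r_N\le Ck^{-1/2}$ for $n=1$. Theorem \ref{thm:main} applies. \qed

\section{Outlook}

The following points are not settled here.
\begin{itemize}
\item The upper and lower bounds differ by a logarithm in Theorem \ref{thm:main} when $n=4$, and in Theorem \ref{thm:torus}.
\item Optimality refers to classes of energies with fixed constants. The extremal energies depend on $N$, and a particular model may converge faster. In particular, we do not claim that the rate in Corollary \ref{cor:perm} is optimal.
\item The proof of Theorem \ref{thm:torus} uses the lower bound in \eqref{aronson}. A version on $\R^n$, say for Gaussian initial data, would seem to require smoothing scales that vary in the tails.
\end{itemize}

\end{document}
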